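\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\spa}{\vspace{.2in}}
\newcommand{\head}[1]{\spa\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\medskip\noindent\textbf{Proof:}\ }
\newcommand{\qd}{\hfill$\Box$\par}
\newcommand{\LA}{\mathcal{L}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\epsilon}
\newcommand{\defn}{\stackrel{def}{=}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\date{}

\begin{document}

\begin{center}
\textbf{\large SMALL NOISE ASYMPTOTICS FOR INVARIANT\\[2mm]
DENSITIES: A SHORT PROOF BY MOLLIFICATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.4in}

\noindent\textbf{Abstract:}
Let $\varphi^\eps$ be the invariant density of a nondegenerate diffusion with
noise of size $\eps$, whose drift has a globally stable equilibrium. A theorem
of Biswas and Borkar identifies the limit of $-\eps^2\ln\varphi^\eps$ with the
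value function of a deterministic control problem. We give a short proof under
the same hypotheses. One inequality comes from mollifying $\ln\varphi^\eps$.
The other comes from mollifying the value function and using an exponential of
it as a test function. Neither viscosity solutions nor large deviations for
paths are needed. The same two estimates also settle the case of finitely many
equilibria.

\section{Introduction}

The stationary law of a dynamical system under weak noise ranks the states by
the effort that the noise must spend to reach them. For a gradient drift and
isotropic noise, this can be read off the Gibbs density. In general there is no
formula for the density, and the potential is replaced by the value function
$W$ of a control problem, known as the quasipotential.

\spa

Freidlin and Wentzell \cite{FW} proved this at the level of measures, by way of
large deviations for paths and an embedded Markov chain. The statement for the
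density, $\varphi^\eps\approx\exp(-W/\eps^2)$, was obtained by Sheu \cite{Sheu}
for drifts with a special decomposition, and by Day \cite{Day}, who combined
the result for measures with asymptotics of transition densities. Biswas and
Borkar \cite{BB} proved it under the hypotheses recalled in Section 2. They
show that a subsequential limit of $-\eps^2\ln\varphi^\eps$ is a viscosity
solution of a Hamilton--Jacobi equation, deduce a dynamic programming identity
from a uniqueness theorem, and then construct optimal trajectories and study
their long time behavior. Mou, Qi, Shen and Yi \cite{MQSY} have localized that
method to cover more general attractors. The recent work of Gao and Han
\cite{GH} starts again from the Freidlin--Wentzell theorem and reaches the
density through elliptic estimates.

\spa

Our purpose is to prove the theorem of \cite{BB} without this machinery. Since
the Hamiltonian $H(x,p)$ is convex in $p$, an inequality $H(x,\nabla v)\le0$
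can be mollified at little cost. We do this twice. The mollification of
$-\eps^2\ln\varphi^\eps$ satisfies the inequality up to an error $O(\eps)$, and
integrating along any controlled path bounds the density from below. The
mollification of $W$, slightly perturbed, satisfies it strictly away from the
equilibrium, and testing stationarity against its exponential bounds the
density from above. Apart from the existence of $\varphi^\eps$, the only
substantial result we quote is the classical local gradient bound for positive
solutions of an elliptic equation, in a form with no small parameter. The
argument uses no subsequential limit, no optimal control and no exponential
tail estimate.

\spa

The ingredients have a history. The logarithmic transformation, the use of a
uniform gradient bound and the normalization by Laplace's method are as in
\cite{BB}. Taking a convex combination with a strict subsolution is a device of
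Ishii \cite{Ishii}. Ishii and Souganidis \cite{IS} use smooth strict
subsolutions close to the quasipotential as barriers in exit problems.
Inequality (\ref{flux}) below is a weak form of an identity of Huang, Ji, Liu
and Yi \cite{HJLY}, and Lemma 5 is a variant of the converse Liapunov
construction of Massera \cite{Mas}. What we add is the way these are combined,
notably in Lemma 6.

\spa

Section 2 gives the setting and the main theorem. Section 3 treats the control
problem and bounds the density from below, and Section 4 completes the proof.
Section 5, which is not needed for the main theorem, applies the same lemmas to
multiple equilibria.

\spa

For related results see \cite{JSY} on exponential concentration from Liapunov
functions, and \cite{Puh} on deducing large deviations for invariant measures
from those for paths.

\section{The small noise limit}

For $0<\eps<1$, let $X$ be the diffusion in $\Rd$ defined by
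\[
dX(t)=b(X(t))dt+\eps\sigma(X(t))dB(t),
\]
with $B$ an $m$-dimensional Brownian motion. Put $a\defn\sigma\sigma^T$, so
that the generator is
$\LA^\eps=\langle b,\nabla\rangle+\frac{\eps^2}{2}\tr(a\nabla^2)$.
The hypotheses are those of \cite{BB}:
\begin{enumerate}
\item $b$ and $\sigma$ are smooth, and bounded together with their derivatives.
\item $\lambda I\le a(x)\le\Lambda I$ for all $x$, where $0<\lambda\le\Lambda$.
\item For some $\alpha>0$ and $0<\beta\le1$,
\[
\limsup_{\|x\|\to\infty}\ \|x\|^{-\beta}\langle b(x),x\rangle<-\alpha\Lambda .
\]
\item The origin is a globally asymptotically stable equilibrium of the flow
$\Phi_t$ of $\dot x=b(x)$.
\end{enumerate}
The last hypothesis will enter only in the concluding step of Section 4.

We write $B_r(x)$ for the closed ball of radius $r$ about $x$, and
$B_r=B_r(0)$. The letters $c,C$ denote positive constants independent of
$\eps$, and $o(1)$ refers to $\eps\downarrow0$. By hypothesis 3 we can fix
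$R>0$ such that, for $\|x\|\ge R$,
\begin{equation}
\langle b(x),x\rangle\le-\alpha\Lambda\|x\|^\beta,\qquad
\LA^\eps\|x\|^2\le d\Lambda+2\langle b(x),x\rangle\le-1. \label{drift}
\end{equation}
We begin with some standard facts.

\head{Theorem 1:} $X$ has a unique invariant probability measure $\mu^\eps$,
with a smooth density $\varphi^\eps>0$. If $f$ is smooth and tends to $\infty$
at infinity, then
\begin{equation}
\int_{\{f<M\}}\LA^\eps f\,d\mu^\eps\ge0\qquad\mbox{for every } M\in\mathbb{R}.
\label{flux}
\end{equation}
Moreover, $\mu^\eps(B_R)\ge c$.

\pf By Khasminskii's criterion (\cite{Kh}, Chapters III and IV), a
nondegenerate diffusion has a unique invariant probability measure if its
generator sends some smooth nonnegative function to one that is $\le-1$ outside
a ball. This holds by (\ref{drift}). Invariance gives
$\int\LA^\eps h\,d\mu^\eps=0$ for $h\in C_c^\infty(\Rd)$. The density is then
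smooth by elliptic regularity and positive by Harnack's inequality.

Let $\chi$ be smooth, nonincreasing and zero on $[M,\infty)$, and let
$G(s)=-\int_s^M\chi$. Then $G(f)\in C_c^\infty(\Rd)$ and $G$ is concave, so
\[
0=\int\LA^\eps G(f)\,d\mu^\eps\le\int\chi(f)\LA^\eps f\,d\mu^\eps .
\]
Let $\chi$ increase to the indicator of $(-\infty,M)$ to get (\ref{flux}). With
$f=\|x\|^2$ and $M\uparrow\infty$, (\ref{drift}) and (\ref{flux}) give
$1-\mu^\eps(B_R)\le C\mu^\eps(B_R)$. \qd

\spa

Consider now the control system and the running cost
\begin{equation}
\dot y(t)=-b(y(t))-u(t),\qquad k(y,u)\defn\tfrac12u^Ta^{-1}(y)u, \label{control}
\end{equation}
with $u(\cdot)$ locally integrable. For an equilibrium $\xi$ of $b$, set
\[
V_\xi(x)\defn\inf\Big\{\int_0^\infty k(y(t),u(t))\,dt\ :\ y(0)=x,\
\lim_{t\uparrow\infty}y(t)=\xi\Big\}.
\]
The main result is the following theorem of \cite{BB}.

\head{Theorem 2:} Let $W\defn V_0$. Then, uniformly on compact sets,
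\[
\lim_{\eps\downarrow0}\eps^2\ln\varphi^\eps(x)=-W(x).
\]

\noindent (The factor $\frac12$ in the cost is missing from the statement of
Theorem 2 in \cite{BB}. This is a misprint: it is present in Lemma 6 there, from
which the theorem is deduced.) The proof occupies the next two sections.

\section{The control problem}

Put $W^\eps\defn-\eps^2\ln\varphi^\eps$ and
$b^\eps_i\defn b_i-\frac{\eps^2}{2}\sum_j\partial_ja_{ij}$. The equation
satisfied by the density is
\begin{equation}
\dv\Big(\frac{\eps^2}{2}a\nabla\varphi^\eps-b^\eps\varphi^\eps\Big)=0. \label{FP}
\end{equation}

\head{Lemma 1:} $\|\nabla W^\eps\|\le C$ on $\Rd$, and
$\min_{B_R}W^\eps\to0$ as $\eps\downarrow0$.

\pf We use the following classical fact. If $h>0$ solves
$\dv(A\nabla h-qh)=0$ in $B_4$, with $A\ge\frac\lambda2I$ symmetric, then
\[
\|\nabla h(0)\|\le C_1\sup_{B_1}h\le C_2h(0),
\]
where $C_1,C_2$ depend only on $d$, $\lambda$ and bounds for the $C^2$ norms of
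$A$ and $q$. The first inequality is the interior Schauder estimate and the
second is Harnack's inequality (\cite{GT}, Theorems 6.2 and 8.20). By
(\ref{FP}), this applies to $h(z)=\varphi^\eps(x+\eps^2z)$, with
$A(z)=\frac12a(x+\eps^2z)$ and $q(z)=b^\eps(x+\eps^2z)$, uniformly in $x$ and
$\eps$. Since $\nabla h(0)/h(0)=-\nabla W^\eps(x)$, the first claim follows.

Let $m_\eps=\min_{B_R}W^\eps$. Integrating $\varphi^\eps$ over $B_R$, and over
the ball of radius $\eps^2$ about a minimizer, we get
\[
c\le\mu^\eps(B_R)\le Ce^{-m_\eps/\eps^2},\qquad
c\,\eps^{2d}e^{-m_\eps/\eps^2}\le1 .
\]
Hence $m_\eps\to0$. \qd

\spa

The Hamiltonian is
\[
H(x,p)\defn\langle b(x),p\rangle+\tfrac12p^Ta(x)p .
\]
By a \emph{subsolution} we mean a Lipschitz function $v$ on $\Rd$ with
$H(x,\nabla v(x))\le0$ almost everywhere. Completing the square gives
$\langle b+u,p\rangle\le H(x,p)+k(x,u)$. So if $f$ is $C^1$ near a trajectory
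of (\ref{control}), then
\begin{equation}
f(y(0))-f(y(T))\le\int_0^T\big[H(y,\nabla f(y))+k(y,u)\big]dt. \label{path}
\end{equation}

\head{Lemma 2:} $V_\xi$ is a nonnegative subsolution, $V_\xi(\xi)=0$, and
$V_\xi(x)\to\infty$ as $\|x\|\to\infty$.

\pf Clearly $V_\xi\ge0=V_\xi(\xi)$. For $q\in\Rd$, the control $u=q-b(y)$
produces the path $y(s)=x-sq$. Using it up to time $t$ gives
\[
V_\xi(x)\le V_\xi(x-tq)+\int_0^tk\big(x-sq,\ q-b(x-sq)\big)ds .
\]
Unit vectors $q$ show that $V_\xi$ is finite and Lipschitz, and hence
differentiable almost everywhere. Where $p=\nabla V_\xi(x)$ exists, letting
$t\downarrow0$ gives $\langle q,p\rangle\le k(x,q-b(x))$. For $q=b(x)+a(x)p$
this reads $H(x,p)\le0$.

Finally, let $f(x)=\frac{2\alpha}{\beta}\|x\|^\beta$. By (\ref{drift}),
$H(x,\nabla f)\le0$ for $\|x\|\ge R$, and $\|\xi\|<R$. For $\|x\|>R$, apply
(\ref{path}) up to the first time the trajectory meets $B_R$. This gives
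$V_\xi(x)\ge\frac{2\alpha}{\beta}(\|x\|^\beta-R^\beta)$. \qd

\spa

Fix a smooth probability density $\rho$ supported in $B_1$. Write
$\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $\bar v\defn\rho_\eps*v$.

\head{Lemma 3:} If $v$ is Lipschitz, then $|\bar v-v|\le C\eps$,
$\|\nabla^2\bar v\|\le C/\eps$ and
\[
H(\cdot,\nabla\bar v)\le\rho_\eps*H(\cdot,\nabla v)+C\eps ,
\]
where $C$ depends on $v$ only through its Lipschitz constant.

\pf The first two bounds are immediate. By Jensen's inequality,
\[
H(x,\nabla\bar v(x))\le\int\rho_\eps(x-z)H(x,\nabla v(z))\,dz .
\]
As $\nabla v$ is bounded, replacing $H(x,\cdot)$ by $H(z,\cdot)$ in the
integral costs at most $C\eps$. \qd

\spa

We can now bound the density from below.

\head{Lemma 4:} For every $x$ and every equilibrium $\xi$,
\[
\limsup_{\eps\downarrow0}\big[W^\eps(x)-W^\eps(\xi)\big]\le V_\xi(x).
\]

\pf The vector field $F=\frac12a\nabla W^\eps+b^\eps$ is bounded uniformly in
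$\eps$, by Lemma 1. Equation (\ref{FP}) says that $\dv(\varphi^\eps F)=0$, that
is, $\langle F,\nabla W^\eps\rangle=\eps^2\dv F$. Since
$\|b^\eps-b\|\le C\eps^2$, it follows that
\[
H(\cdot,\nabla W^\eps)\le\eps^2\dv F+C\eps^2 .
\]
Moving the derivative onto $\rho_\eps$ gives $|\rho_\eps*\dv F|\le C/\eps$.
Thus $f=\rho_\eps*W^\eps$ satisfies $H(\cdot,\nabla f)\le C\eps$ everywhere, by
Lemma 3. Let $y$ be a trajectory of (\ref{control}) from $x$ that tends to
$\xi$, and let $S$ be its cost. By (\ref{path}) and Lemmas 1 and 3,
\[
W^\eps(x)-W^\eps(\xi)\le S+C\eps(T+1)+C\|y(T)-\xi\|,
\]
with $C$ independent of $T$. Let $\eps\downarrow0$, then $T\uparrow\infty$, and
take the infimum over trajectories. \qd

\section{Proof of Theorem 2}

The opposite bound takes two lemmas. In both, $g\ge0$ is a smooth function such
that
\begin{equation}
\lim_{t\uparrow\infty}g(\Phi_t(z))=0\quad\mbox{for every } z\in\Rd. \label{g}
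\end{equation}
For Theorem 2 it will be $g(z)=\|z\|^2$.

\head{Lemma 5:} Given $\eta>0$ and a compact set $K$, there is a smooth
$U\ge0$ on $\Rd$ with $\langle b,\nabla U\rangle<\eta-g$ on $K$.

\pf Let $U(z)=\int_0^T(1-t/T)g(\Phi_t(z))dt$. Differentiating along the flow
and integrating by parts,
\[
\langle b,\nabla U\rangle(z)=-g(z)+\frac1T\int_0^Tg(\Phi_t(z))dt .
\]
We must make this average less than $\eta$ on $K$. By (\ref{drift}) we may
enlarge $K$ to a ball that is forward invariant. By (\ref{g}) and compactness,
there are finitely many times $T_1,\dots,T_n>0$ such that, for each $z\in K$,
the average over one of the intervals $[0,T_i]$ is below $\eta/2$. Cutting an
orbit into consecutive pieces of this kind and a remainder, we bound the
average over $[0,T]$ by $\eta/2+T^{-1}(\max_iT_i)(\max_Kg)$. Take $T$
large. \qd

\spa

The next lemma is the heart of the proof. It is a maximum principle: on a
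sublevel set of a subsolution $v$, the difference $v-W^\eps$ is asymptotically
largest where $g$ is small.

\head{Lemma 6:} Let $v$ be a subsolution that tends to $\infty$ at infinity.
Let $x\in\Rd$, $M>v(x)$ and $\eta>0$. Then
\[
v(x)-W^\eps(x)\le\max_{\{v\le M,\ g\le\eta\}}(v-W^\eps)+o(1).
\]

\pf There is nothing to prove unless $g(x)>\eta$. Take $U$ from Lemma 5 for the
compact set $K=\{v\le M\}$, and define
\[
\psi\defn(1-\theta)\bar v+\theta^2U,\qquad\theta\defn\eps^{1/3}.
\]
Then $\psi\ge(1-\theta)(v-C\eps)$ on $\Rd$, and $\psi\to v$ uniformly on $K$.
Fix $M'$ with $v(x)<M'<M$ and let $D=\{\psi<M'\}$. For small $\eps$ we have
$B_\eps(x)\subset D\subset K$.

By the convexity of $H$ in $p$ and Lemma 3, on $K$ and for small $\eps$,
\begin{align*}
\eps^2e^{-\psi/\eps^2}\LA^\eps e^{\psi/\eps^2}
&=H(\cdot,\nabla\psi)+\tfrac{\eps^2}{2}\tr(a\nabla^2\psi)\\
&\le(1-\theta)H(\cdot,\nabla\bar v)+\theta H(\cdot,\theta\nabla U)+C\eps\\
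&\le\theta^2\langle b,\nabla U\rangle+C\theta^3\\
&\le\theta^2(\eta-g).
\end{align*}
Therefore (\ref{flux}), applied to $f=e^{\psi/\eps^2}$ at the level
$e^{M'/\eps^2}$, yields
\[
\int_D(g-\eta)\,e^{(\psi-W^\eps)/\eps^2}dz\le0 .
\]
On $B_\eps(x)$ we have $g-\eta\ge c$ and, by Lemma 1,
$\psi-W^\eps=v(x)-W^\eps(x)+o(1)$. The integrand can be negative only on the
compact set $Q=\{v\le M,\ g\le\eta\}$, which is therefore nonempty. Comparing
the two contributions,
\[
c\,\eps^d\exp\Big(\frac{v(x)-W^\eps(x)+o(1)}{\eps^2}\Big)
\le C\exp\Big(\frac{\max_Q(v-W^\eps)+o(1)}{\eps^2}\Big).
\]
Take logarithms and multiply by $\eps^2$. \qd

\head{Proof of Theorem 2:} By hypothesis 4, $g(z)=\|z\|^2$ satisfies
(\ref{g}). By Lemma 2 we may apply Lemma 6 with $v=W$ and $\eta=r^2$. Since
$W(0)=0$ and the functions $W-W^\eps$ are uniformly Lipschitz, it gives
\[
W(x)-W^\eps(x)\le-W^\eps(0)+Cr+o(1).
\]
Here $r>0$ is arbitrary. Together with Lemma 4, this shows that
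$W^\eps-W^\eps(0)\to W$ pointwise. By the gradient bound the convergence is
uniform on compact sets. In particular,
\[
\min_{B_R}W^\eps-W^\eps(0)\to\min_{B_R}W=0 .
\]
By Lemma 1, $W^\eps(0)\to0$, and the theorem follows. \qd

\section{The case of multiple equilibria}

Replace hypothesis 4 by the assumption that $b$ has finitely many zeros
$x_1,\dots,x_J$ and that every orbit of $\Phi_t$ converges to one of them.
Theorem 1 and Lemmas 1--6 remain available. Write $V_i=V_{x_i}$. An
\emph{$i$-graph} is a directed graph on $\{1,\dots,J\}$ without cycles, in
which no arrow leaves $i$ and exactly one arrow leaves every other vertex. Put
\[
Z_i\defn\min_{i\mbox{\scriptsize-graphs}}\ \sum_{m\to n}V_m(x_n).
\]

The following is the density version of the Freidlin--Wentzell formula
(\cite{FW}, Chapter 6), and it gives the conclusions of Theorems 4 and 5 of
\cite{BB}. The erratum to \cite{BB} identifies the constants by means of the
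embedded Markov chain. We follow instead Puhalskii \cite{Puh}, who showed that
they are determined by the balance equations (\ref{bal}) below. He derives
those equations from large deviations for paths. Here they follow from Lemma 6.

\head{Theorem 3:} Uniformly on compact sets,
\[
\lim_{\eps\downarrow0}W^\eps(x)=\min_i\big[Z_i+V_i(x)\big]-\min_iZ_i .
\]

\pf By Lemma 1 and the Arzel\`a--Ascoli theorem, it suffices to identify an
arbitrary subsequential limit $W$ of $W^\eps$. Let $w_i=W(x_i)$. For a nonempty
set $I\subset\{1,\dots,J\}$ define
\[
v_I\defn\min_{i\in I}(w_i+V_i),\qquad
\Gamma_w(I)\defn\min_{i\in I,\,j\notin I}\big[w_i+V_i(x_j)\big]
=\min_{j\notin I}v_I(x_j),
\]
an empty minimum being $\infty$. At almost every point, $\nabla v_I$ is one of
the $\nabla V_i$. So by Lemma 2, $v_I$ is a subsolution tending to $\infty$ at
infinity. By Lemma 4, $W\le v_I$, and hence $v_I(x_i)=w_i$ for $i\in I$.

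Apply Lemma 6 to $v_I$ with $g(z)=\prod_i\|z-x_i\|^2$. Pass to the limit along
the subsequence, and then let $\eta\downarrow0$ and $M\downarrow v_I(x)$. By
compactness we obtain an index $l$ with
\[
v_I(x_l)\le v_I(x),\qquad v_I(x)-W(x)\le v_I(x_l)-w_l .
\]
If $v_I(x)<\Gamma_w(I)$, the first inequality forces $l\in I$, and the right
side of the second is zero. Thus
\begin{equation}
W=v_I\quad\mbox{on the set }\{v_I<\Gamma_w(I)\}. \label{level}
\end{equation}
Taking $I=\{1,\dots,J\}$ gives $W=\min_i(w_i+V_i)$ everywhere. By Lemma 1,
$\min_iw_i=\min_{B_R}W=0$. It remains to show that $w_i-Z_i$ does not depend on
$i$.

We claim that
\begin{equation}
\Gamma_w(I)=\Gamma_w(I^c)\quad\mbox{whenever $I$ and $I^c$ are nonempty.}
\label{bal}
\end{equation}
By symmetry it is enough to rule out $\Gamma_w(I^c)<\Gamma_w(I)$. In that case
there are $i\in I$, $j\notin I$ and a trajectory $y$ of (\ref{control}) from
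$x_i$ tending to $x_j$, whose cost $S$ satisfies $w_j+S<\Gamma_w(I)$. Every
tail of $y$ costs at most $S$, so $W(y(t))\le w_j+S$ for all $t\ge0$. The
continuous function $v_I(y(t))$ starts at $w_i=W(y(0))\le w_j+S$ and tends to
$v_I(x_j)\ge\Gamma_w(I)$. At some time it therefore lies strictly between
$w_j+S$ and $\Gamma_w(I)$. Then (\ref{level}) gives $W(y(t))>w_j+S$, a
contradiction.

Define $\Gamma_Z$ like $\Gamma_w$, with $Z_i$ in place of $w_i$. It satisfies
(\ref{bal}) as well. Indeed, for $i\in I$ and $j\notin I$, add the arrow
$i\to j$ to an optimal $i$-graph. This creates a single cycle, which must
contain an arrow $m\to n$ with $m\notin I$ and $n\in I$. Deleting that arrow
leaves an $m$-graph, so $Z_m+V_m(x_n)\le Z_i+V_i(x_j)$. Hence
$\Gamma_Z(I^c)\le\Gamma_Z(I)$, and equality follows by symmetry.

Finally, let $\gamma=\min_i(w_i-Z_i)$, and let $I$ be the set of indices
attaining this minimum. If $I^c$ were nonempty, we would have
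\[
\Gamma_w(I)=\gamma+\Gamma_Z(I)=\gamma+\Gamma_Z(I^c)<\Gamma_w(I^c),
\]
contrary to (\ref{bal}). So $w_i=Z_i+\gamma$ for all $i$, and $\min_iw_i=0$
gives $\gamma=-\min_iZ_i$. \qd

\head{Remark:} The case $J=1$, like the proof in Section 4, uses only that
every orbit converges to the equilibrium. Its Liapunov stability plays no role.

\end{document}
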